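\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}

\title[Rank Growth in Cyclic Sextic Fields]%
{An Elementary Proof of Rank Growth in Cyclic Sextic Extensions of~$\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11R16, 11G40}

\begin{document}

\maketitle

\begin{abstract}
Kisilevsky and Kuwata proved that if the twist of an elliptic curve $E/\Q$ by a
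quadratic field $\Q(\sqrt\delta)$ has positive rank, then $E$ acquires new rank
in infinitely many cyclic sextic fields containing $\sqrt\delta$. We give a
short proof that needs no $K3$ surface and avoids the theorems of Faltings and
Merel. It also shows that the cubic subfield can be made to ramify at any given
prime $p\equiv1\pmod 3$ modulo which $2$ is a cube.
\end{abstract}

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ and let $K_6/\Q$ be a cyclic extension
of degree~$6$. We say that $E$ has \emph{new rank} over $K_6$ if the groups
$E(F)$, for the proper subfields $F\subset K_6$, generate a subgroup of $E(K_6)$
of rank smaller than $\rank E(K_6)$. By a theorem of Kato \cite{Kato}, new rank
forces $L(E,1,\chi)=0$ for the two sextic Dirichlet characters $\chi$ attached
to $K_6$.

The main theorem of Kisilevsky and Kuwata \cite[Th.~4.2]{KK} says that if
$\delta\ne1$ is square-free and the twist $E^\delta$ has positive rank over
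$\Q$, then $E$ has new rank over infinitely many cyclic sextic fields containing
$\sqrt\delta$. They deduce it by twisting from a theorem of Fearnley, Kisilevsky
and Kuwata \cite[Th.~5.1]{FKK}, by which a curve of positive rank gains rank in
infinitely many cyclic cubic fields. The difficulty lies in the cubic theorem.
Its proof uses an elliptic fibration on a $K3$ surface, together with Faltings's
theorem and Merel's bound on torsion. Kashyap \cite{Kashyap} has treated cyclic
extensions of degree $3$ and $6$ by another method, but his ground field must
contain $\sqrt{-3}$.

In this note we prove the cubic theorem over $\Q$, and then the sextic theorem,
from scratch (Theorems~\ref{thm:cubic} and~\ref{thm:main}). Apart from basic
facts on elliptic curves, the tools are Hensel's lemma, a Newton polygon and the
formal logarithm. Kato's theorem is needed only for the corollary on
$L$-functions. We do not revisit the separate counting results for special
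curves in \cite[\S5]{KK}.

The method is a change of sign. A cubic with square discriminant can be
recognized from its values at two suitable numbers $\alpha,\beta$. For the cubic
that describes the intersection of $E$ with a line $y=\ell(x)$, these values
depend only on $\ell(\alpha)^2$ and $\ell(\beta)^2$. So if we start with a line
through three rational points and change the sign of $\ell(\beta)$, we obtain a
second line whose cubic again has square discriminant. If the first line is well
chosen modulo $p^2$, the second meets $E$ in points with $v_p(x)=-2/3$. This one
valuation shows that the cubic is irreducible, that the points have infinite
order, and that the field varies with~$p$.

Several ingredients come from earlier work. The search for lines with square
discriminant, starting from rational points of $E$, follows \cite{FKK}, and the
passage from degree $3$ to degree $6$ is that of \cite{KK}. Lemmas
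\ref{lem:shanks} and~\ref{lem:pair} restate the classical fact that Shanks's
cubic \cite{Shanks} is generic for cyclic cubic extensions
(see \cite[\S1.1]{Serre}). Our first line is a $p$-adic perturbation of one of
the lines that Dokchitser \cite{Dok} and Kashyap \cite{Kashyap} use to cut out
pure cubics.

\section{Cyclic Cubic Points and Pairs of Lines}

Throughout, $E$ is given by an equation
\[
y^2=f(x)=x^3+Ax+B,\qquad A,B\in\Z .
\]
Let $g$ be a monic cubic polynomial over $\Q$. We call a pair $(\alpha,\beta)$
of distinct rational numbers \emph{adapted to} $g$ if
\[
g(\alpha)=(\beta-\alpha)^3\quad\text{and}\quad g(\beta)=(\alpha-\beta)^3 .
\]

\begin{lemma}\label{lem:shanks}
If some pair is adapted to $g$, then the discriminant of $g$ is a square
in~$\Q$.
\end{lemma}

\begin{proof}
The monic cubic
$h(T)=(\beta-\alpha)^{-3}g\bigl(\alpha+(\beta-\alpha)T\bigr)$ satisfies $h(0)=1$
and $h(1)=-1$. Hence, for some $\lambda\in\Q$, it is Shanks's cubic
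\[
h(T)=T^3+\lambda T^2-(\lambda+3)T+1,
\]
whose discriminant is $(\lambda^2+3\lambda+9)^2$. The discriminant of $g$ is
$(\beta-\alpha)^6$ times this.
\end{proof}

\begin{proposition}\label{prop:sign}
Let $\ell\in\Q[x]$ have degree at most~$1$, and let $(\alpha,\beta)$ be adapted
to $f-\ell^2$. Let $\ell^*$ be the polynomial of degree at most~$1$ with
\[
\ell^*(\alpha)=\ell(\alpha),\qquad \ell^*(\beta)=-\ell(\beta).
\]
If $f-(\ell^*)^2$ is irreducible over $\Q$ and $\xi$ is one of its roots, then
$K_3=\Q(\xi)$ is a cyclic cubic field, and the point
$Q=(\xi,\ell^*(\xi))\in E(K_3)$ has trace~$O$.
\end{proposition}

\begin{proof}
The monic cubics $f-\ell^2$ and $f-(\ell^*)^2$ agree at $\alpha$ and at $\beta$,
so the pair is adapted to the second as well. By Lemma~\ref{lem:shanks},
$K_3/\Q$ is cyclic. The three conjugates of $Q$ are the three points of $E$ on
the line $y=\ell^*(x)$, so their sum is~$O$.
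\end{proof}

\section{Explicit formulas and ramification}

Let $\ell=tx+u$ with $t,u\in\Q$. In the variable $X=x-t^2/3$ we have
\begin{equation}\label{eq:ab}
\ell=tX+w,\qquad f-\ell^2=X^3+aX+b,
\end{equation}
where $w=u+t^3/3$ and $a=A-2tu-t^4/3$. The notion of an adapted pair is
compatible with translation, so we may work with $X$ in place of~$x$.

\begin{lemma}\label{lem:pair}
Suppose that $a\neq0$ and that $-4a^3-27b^2=d^2$ with $d\in\Q^\times$. Then
\[
\alpha=\frac{-9b+d}{6a},\qquad \beta=\frac{-9b-d}{6a}
\]
form a pair adapted to $g=X^3+aX+b$.
\end{lemma}

\begin{proof}
Since $36a^3=-9(d^2+27b^2)$, we have
\[
(6a)^3g(\alpha)=(d-9b)^3+36a^3(d-3b)=-8d^3=(6a)^3(\beta-\alpha)^3 .
\]
Replacing $d$ by $-d$ gives the other condition.
\end{proof}

For this pair, $\alpha-\beta=d/(3a)$, $\alpha+\beta=-3b/a$ and
$\alpha\beta=(a^3+27b^2)/(9a^2)$. Interpolation gives $\ell^*=t^*X+w^*$ with
\begin{equation}\label{eq:star}
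\begin{aligned}
t^*&=\frac{t(\alpha+\beta)+2w}{\alpha-\beta}=\frac{6aw-9bt}{d},\\
w^*&=-\frac{2t\alpha\beta+w(\alpha+\beta)}{\alpha-\beta}
   =\frac{27abw-2t(a^3+27b^2)}{3ad}.
\end{aligned}
\end{equation}
The factor $a$ in the last denominator will produce the ramification.

Fix a prime $p\ge5$, and let $v$ be the valuation on $\overline{\Q}_p$ with
$v(p)=1$. We recall a standard fact about the formal group
\cite[IV.6.4 and VII.2.2]{Silverman}. Let $L/\Q_p$ be a finite extension with
maximal ideal $\mathfrak m$ and ramification index less than $p-1$. Then
$E_1(L)=\{O\}\cup\{(x,y)\in E(L): v(x)<0\}$ is an open subgroup of $E(L)$, and
the formal logarithm is an isomorphism of topological groups
\begin{equation}\label{eq:log}
\log:E_1(L)\longrightarrow\mathfrak m,
\qquad\text{with}\quad v\bigl(\log(x,y)\bigr)=-\tfrac12\,v(x).
\end{equation}
(The equation need not be minimal: the general case follows from the minimal one
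by rescaling $x$ and $y$.)

\begin{lemma}\label{lem:local}
\textup{(i)} If $[L:\Q_p]\le3$, then every point $(x,y)\in E(L)$ with $v(x)<0$
has infinite order.

\textup{(ii)} If $\rank E(\Q)\ge1$, then there is an integer $k\ge1$ such that
every point $(x,y)\in E(\Q_p)$ with $v(x)\le-2k$ is a limit of points
of~$E(\Q)$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:log}, because $3<p-1$ and $\mathfrak m$ is
torsion-free. For (ii), the open subgroup $E_1(\Q_p)$ of the compact group
$E(\Q_p)$ has finite index, so it contains a rational point $P$ of infinite
order. Put $k=v(\log P)$. The integer multiples of $\log P$ are dense in
$p^k\Z_p$, and \eqref{eq:log} gives the claim.
\end{proof}

\begin{proposition}\label{prop:ram}
Suppose that $f-\ell^2$ has three rational roots, and that in the notation of
\eqref{eq:ab}
\[
v(u)\ge0,\qquad v(t)=v(b)=0,\qquad v(a)=1 .
\]
Then there are a cyclic cubic field $K_3$ ramified at $p$ and a point
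$Q\in E(K_3)$ of infinite order and trace~$O$.
\end{proposition}

\begin{proof}
The discriminant $-4a^3-27b^2$ is the square of a rational number $d$, and
$v(d)=0$. Define $\ell^*$ using the pair of Lemma~\ref{lem:pair}. By
\eqref{eq:star}, $v(t^*)\ge0$ and $v(w^*)=-1$. In the monic cubic
$f-(\ell^*)^2$, the coefficients of $X^2$, $X$ and $1$ therefore have valuations
$\ge0$, $\ge-1$ and exactly $-2$. Its Newton polygon is a single segment, and
all its roots have valuation $-2/3$. The same is true of the roots $\xi$ in the
variable $x=X+t^2/3$.

Thus the cubic is irreducible over $\Q_p$, and $p$ is totally ramified in
$K_3=\Q(\xi)$. By Proposition~\ref{prop:sign}, $K_3$ is cyclic and
$Q=(\xi,\ell^*(\xi))$ has trace $O$. Since $v(\xi)<0$,
Lemma~\ref{lem:local}(i) shows that $Q$ has infinite order.
\end{proof}

\section{Main result}

We call a prime $p\ge5$ \emph{admissible} if $X^3+432$ has three distinct roots
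in $\F_p$. As $432=2\cdot6^3$, this means that $p\equiv1\pmod3$ and $2$ is a
cube modulo~$p$.

\begin{lemma}\label{lem:primes}
There are infinitely many admissible primes.
\end{lemma}

\begin{proof}
Given $M\ge1$, let $p$ be a prime factor of $432M^6+1$. Then $p\nmid 6M$. In
$\F_p$ the element $M^{-2}$ is a root of $X^3+432$, and $(36M^3)^2=-3$, so
$\F_p$ contains three cube roots of unity. Hence $p$ is an admissible prime not
dividing $M$.
\end{proof}

\begin{theorem}\label{thm:cubic}
Let $E/\Q$ be an elliptic curve with $\rank E(\Q)\ge1$, and let $p$ be an
admissible prime. Then there are a cyclic cubic field $K_3$ ramified at $p$ and
a point $Q\in E(K_3)$ of infinite order and trace~$O$.
\end{theorem}

\begin{proof}
Take $k$ as in Lemma~\ref{lem:local}(ii), and use $(p^{2k}x,p^{3k}y)$ as new
coordinates on $E$. This multiplies $A$ by $p^{4k}$ and $B$ by $p^{6k}$. We may
therefore assume that $A\equiv B\equiv0\pmod{p^2}$, and that every point of
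$E(\Q_p)$ whose $x$-coordinate is a unit is a limit of rational points.

Consider the line $y=6x+p-36$. We have
\begin{equation}\label{eq:modp}
f(x)-(6x+p-36)^2\equiv x^3-(6x-36)^2=(x-12)^3+432\pmod p .
\end{equation}
This cubic has three distinct roots in $\F_p$. None is zero, since the constant
term is $-36^2$. By Hensel's lemma, the line meets $E(\Q_p)$ in three points
whose $x$-coordinates are distinct units. Approximate two of them by points of
$E(\Q)$, and let $y=\ell(x)=tx+u$ be the line through these two rational points.
If the approximation is close enough, then
\[
t\equiv6,\qquad u\equiv p-36\pmod{p^2\Z_p}.
\]
The cubic $f-\ell^2$ has two rational roots, and hence three. Modulo $p$ it
agrees with \eqref{eq:modp}, and $X\equiv x-12$, so $b\equiv432\pmod p$.
Finally,
\[
a=A-2tu-t^4/3\equiv-12(p-36)-432=-12p\pmod{p^2\Z_p}.
\]
Thus $v(t)=v(b)=0$ and $v(a)=1$, and Proposition~\ref{prop:ram} applies.
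\end{proof}

We write the twist $E^\delta$ as $\delta y^2=f(x)$. The map
$\varphi(x,y)=(x,y\sqrt\delta)$ is an isomorphism of elliptic curves
$E^\delta\to E$ over $\Q(\sqrt\delta)$.

\begin{theorem}\label{thm:main}
Let $E/\Q$ be an elliptic curve, and let $\delta\neq1$ be a square-free integer
with $\rank E^\delta(\Q)\ge1$. Then $E$ has new rank over infinitely many cyclic
sextic fields $K_6\supset\Q(\sqrt\delta)$. More precisely, for each admissible
prime $p$ there is such a field whose cubic subfield is ramified at~$p$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:cubic}, applied to $E^\delta$, gives a field $K_3$ and a point
$Q\in E^\delta(K_3)$. The field $K_6=K_3(\sqrt\delta)$ is cyclic sextic. Its
Galois group is generated by an element $\sigma$ of order $3$ fixing
$\sqrt\delta$ and an element $\tau$ of order $2$ fixing $K_3$. The point
$R=\varphi(Q)\in E(K_6)$ has infinite order, and
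\begin{equation}\label{eq:R}
\tau R=-R,\qquad R+\sigma R+\sigma^2R=O .
\end{equation}
Let $H$ be the subgroup generated by the $E(F)$ for the proper subfields
$F\subset K_6$. Each such $F$ is fixed by $\sigma$ or by $\tau$, so the operator
$\eta=(1-\tau)(2-\sigma-\sigma^2)$ annihilates $H$. But $\eta R=6R$ by
\eqref{eq:R}. Hence no nonzero multiple of $R$ lies in $H$, and
$\rank E(K_6)>\rank H$.

A number field is ramified at only finitely many primes, so
Lemma~\ref{lem:primes} shows that infinitely many different fields $K_6$ arise.
\end{proof}

\begin{corollary}\label{cor:all}
Every elliptic curve $E/\Q$ has new rank over infinitely many cyclic sextic
fields.
\end{corollary}

\begin{proof}
The number $f(1/5)$ has $5$-adic valuation $-3$. So $f(1/5)=\delta s^2$ with
$s\in\Q$ and with $\delta$ a square-free integer divisible by $5$. The point
$(1/5,s)\in E^\delta(\Q)$ has infinite order, by Lemma~\ref{lem:local}(i)
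applied with $p=5$ to its image under $\varphi$. Now use
Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:L}
Every elliptic curve $E/\Q$ satisfies $L(E,1,\chi)=0$ for infinitely many
primitive sextic Dirichlet characters $\chi$.
\end{corollary}

\begin{proof}
Kato's theorem \cite[Cor.~14.3]{Kato}, with the modularity of $E$, states that
if $K/\Q$ is a finite abelian extension and $\chi$ is a character of
$\Gal(K/\Q)$ with $L(E,1,\chi)\neq0$, then the $\chi$-eigenspace of
$E(K)\otimes\C$ is zero. For each field $K_6$ constructed in
Corollary~\ref{cor:all}, \eqref{eq:R} places the nonzero vector $R\otimes1$ in
the sum of the eigenspaces of the two characters of order~$6$. Complex
conjugation interchanges these eigenspaces, so both are nonzero.
\end{proof}

\begin{remark}
The lines $\ell$ for which $f-\ell^2$ has square discriminant come from the
rational points of the $K3$ surface studied in \cite{FKK}. Kohel, Roulleau and
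Sarti \cite{KRS} have constructed automorphisms of this surface over $\C$, and
the curve $a=0$ plays a special role in their work too. The map
$\ell\mapsto\ell^*$ may well come from one of their automorphisms. We have not
checked this, and the proof does not depend on it.
\end{remark}

\section{Two examples}

\begin{example}
The line $y=1$ meets $y^2=x^3-x+1$ at $x=0,\pm1$. Here $a=-1$, $b=0$ and $d=2$,
so $(\alpha,\beta)=(-1/3,1/3)$ and $\ell^*=-3x$. The new cubic $x^3-9x^2-x+1$ is
irreducible, with discriminant $56^2$.
\end{example}

\begin{example}
The line $y=x+5$ meets $y^2=x^3+17$ at $x=-2,-1,4$. Here $a=-31/3$,
$b=-308/27$ and $d=30$, so Proposition~\ref{prop:ram} applies with $p=31$
without any approximation. Formula \eqref{eq:star} gives the second line
\[
y=-\frac{38}{5}\,x-\frac{1633}{5\cdot31}.
\]
It meets the curve in three conjugate points of infinite order over a cyclic
cubic field $K_3$ ramified at $31$. For every square-free $\delta\ne1$, the
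curve $y^2=x^3+17\delta^3$ therefore has new rank over $K_3(\sqrt\delta)$.
\end{example}

\end{document}
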